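# A short proof of the Zhao–Zhang bound for ternary cyclotomic coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of a theorem of Zhao and Zhang on the height of $\Phi_{pqr}$, with a weaker hypothesis and a stronger conclusion. A sumset argument added to the same proof gives the corrected Beiter bound $2p/3$.

## 1. Introduction

Let $p,q,r$ be distinct odd primes, and let $A=A(pqr)$ be the largest absolute value of a coefficient of $\Phi_{pqr}$. Write $\|n\|$ for the distance from $n$ to the nearest multiple of $p$. Let $q^*,r^*$ be inverses of $q,r$ modulo $p$, and put
$$\alpha=\min(\|q^*\|,\|r^*\|),\qquad \beta=\max(\|q^*\|,\|r^*\|).$$
Our $\beta$ is the $\beta^*$ of [8], whose main result is the following.

**Theorem** (Zhao–Zhang [8, Theorem 3.3]). *If $p<q<r$ and $\min(\|q\|,\|r\|)>(p-1)/3$, then $A\le (p+\beta)/2$.*

**Known results.** Let $M(p)$ be the maximum of $A(pqr)$ over primes $r>q>p$. Möller [7] proved $M(p)\ge(p+1)/2$. Bachman [1] proved $A\le\min(\frac{p-1}2+\alpha,\,p-\beta)$, and Bzdęga [2] improved this to $A\le\min(2\alpha+\beta,\,p-\beta)$. Zhao and Zhang deduced $M(7)=4$ from their theorem.

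Gallot and Moree [3] proposed the corrected Beiter conjecture $M(p)\le 2p/3$ and showed that the constant cannot be lowered. Zhao and Zhang [9] gave an argument for it, which Juran, Moree, Riekert, Schmitz and Völlmecke [4] completed. These proofs are longer extensions of the one in [8]. The bound $2p/3$ is weaker than $(p+\beta)/2$ when $\beta<p/3$.

**What is new.** From now on we do not order the primes by size. Instead we **name $q$ and $r$ so that $\|q^*\|=\alpha$ and $\|r^*\|=\beta$.**

**Theorem 1.** *If $\|q\|>(p-1)/3$, then $A\le (p+\alpha)/2$.*

This contains the Zhao–Zhang theorem, since it restricts only one of the two primes and $\alpha\le\beta$. Equality holds for $(p,q,r)=(11,601,19)$, where $\alpha=3$ and $A=7$ [4, Table 1].

The whole proof is in Sections 2 and 3. Its only inputs are the standard identities
$$\Phi_{pq}(x)=\frac{(1-x)(1-x^{pq})}{(1-x^p)(1-x^q)},\qquad \Phi_{pqr}(x)=\frac{\Phi_{pq}(x^r)}{\Phi_{pq}(x)}.$$
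It simplifies the arguments of [4, 8, 9] in three ways.

- Bzdęga's theorem is not used.
- One argument covers all eight orderings of $\pm q^*,\pm r^*$ and both signs of the extreme coefficient. In [8, 9] seven orderings are left to the reader. In [4] they are removed using theorems of Dirichlet, Kaplan and Bachman–Moree.
- The case analysis of congruences [8, (3.8)–(3.14)] is replaced by comparing one quantity, the *drop*, with one threshold.

Section 5, which is not needed for Theorem 1, gives a short new proof of the main result of [4, 9].

**Theorem 2.** *We always have $A\le 2p/3$.*

**Borrowed ideas.** Lemma 1 is a form of Kaplan's lemma [5], combined with the description of $\Phi_{pq}$ in [6]. Lemma 2 is essentially Bachman's bound $p-\beta$. Singling out the residue classes that contribute twice, and finding three equal steps inside an interval of length $p$, are ideas from [8]. The sumset in Section 5 was suggested by a reflection argument in [9].

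## 2. The height as a sum of $p$ terms

Intervals are sets of integers, and $\mathbf 1(\cdot)$ is the indicator of a condition. Choose $\sigma=\pm1$ and an integer $\gamma$ with $\gamma p=\alpha q+\sigma$. Then $0<\gamma<q$ and
$$(\gamma-1)p<\alpha q. \tag{1}$$

Consider the array of cells $(u,v)$ with *rows* $u\in[0,q)$ and *columns* $v\in[-\alpha,p-\alpha)$. A column index used as a subscript, or as an argument of a function, is always reduced modulo $p$ into this range. Put
$$m(u,v)=up+vq,\qquad d(u,v)=\mathbf 1(u<\gamma)-\mathbf 1(v<0).$$

Any interval $I$ of $p$ consecutive integers *selects* one cell $(u_v,v)$ in each column, by the condition
$$r\,m(u_v,v)\equiv k_v \pmod{pq},\qquad k_v\in I. \tag{2}$$
Indeed, the congruence modulo $p$ determines $k_v$, and the congruence modulo $q$ then determines $u_v$.

**Lemma 1.** *There are an interval $I$, a real number $t$ and $b\in\{\beta,p-\beta\}$ such that, with $f=d\cdot\mathbf 1(m\le t)$,*
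$$A=\sum_v\bigl(f(u_v,v)-f(u_v,v+b)\bigr). \tag{3}$$

*Proof.* The function $d$ equals $1$ on the rectangle $u<\gamma,\ v\ge0$, equals $-1$ on the rectangle $u\ge\gamma,\ v<0$, and vanishes elsewhere. So $D(x)=\sum d(u,v)x^{m(u,v)}$ satisfies
$$\begin{aligned}(1-x^p)(1-x^q)D(x)&=(1-x^{\gamma p})(1-x^{(p-\alpha)q})-(x^{\gamma p}-x^{pq})(x^{-\alpha q}-1)\\&=(1-x^\sigma)(1-x^{pq}).\end{aligned}$$
Thus $D$ is $\Phi_{pq}$ or $-x^{-1}\Phi_{pq}$. Up to sign and a power of $x$, the polynomial $\Phi_{pqr}$ therefore equals
$$D(x^r)\,(1+x+\dots+x^{p-1})(1-x^q)(1+x^{pq}+x^{2pq}+\cdots).$$
Choose $n$ so that the coefficient of $x^n$ here is $\pm A$, and put $t=n/r$.

If $k\in(n-pq,n]$ and $rm\equiv k\pmod{pq}$, then $rm\le k$ is equivalent to $m\le t$. Hence this coefficient is the sum of $f$ over the cells selected by $(n-p,n]$, minus the sum of $f$ over the cells selected by $(n-q-p,n-q]$.

Let $I$ be the one of these two intervals with the larger sum. The other is $I\pm q$. By (2), its cells are those of $I$ moved $\pm r^*$ columns along their rows. Take $b\equiv\pm r^*\pmod p$ accordingly. ∎

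Fix these $I,t,b$. Since $\alpha\le b\le p-\alpha$,
$$v\in[-\alpha,0)\quad\Longrightarrow\quad v+b,\ \ v-b+p\in[0,p-\alpha). \tag{4}$$

**Lemma 2.** $A\le p-b$.

*Proof.* No row contains both a positive and a negative value of $f$, so each term of (3) is at most $1$. For $v<0$, (4) gives $f(u,v)\le0\le f(u,v+b)$. For $v\ge p-b$ we have $0\le v+b-p<v$, so again $f(u,v)\le f(u,v+b)$. Only the terms with $0\le v<p-b$ can be positive. ∎

## 3. Proof of Theorem 1

Put $\phi=2f-d$. Its values are as follows.

| | $u<\gamma$ | $u\ge\gamma$ |
|---|---|---|
| $v\ge0$ | $+1$ if $m\le t$, and $-1$ if $m>t$ | $0$ |
| $v<0$ | $0$ | $-1$ if $m\le t$, and $+1$ if $m>t$ |

Define the *score* of column $v$ by
$$G(v)=\phi(u_v,v)-\phi(u_{v-b},v)\le2 .$$
The differences $d(u_v,v)-d(u_{v-b},v)=\mathbf 1(u_v<\gamma)-\mathbf 1(u_{v-b}<\gamma)$ sum to zero. So (3), after reindexing its second half, gives
$$2A=\sum_v G(v).$$
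Let
$$L=\{v\ge0: G(v)=2\},\qquad K=\{v<0: G(v)=2\},$$
$$B=\{v\in K: G(v-b)>0\text{ and }G(v+b)>0\}.$$
By the table, each $\ell\in L$ satisfies
$$u_\ell<u_{\ell-b}<\gamma,\qquad u_\ell\, p+\ell q\le t<u_{\ell-b}\,p+\ell q. \tag{5}$$
With (1), this gives $L\subseteq(t/q-\alpha,\ t/q]$. Also $B\subseteq[-\alpha,0)$. Hence
$$|L|\le\alpha,\qquad |B|\le\alpha. \tag{6}$$

**Lemma 3.** *If $\alpha+2b<p$, then $2A\le p+|L|+|B|$.*

*Proof.* The intervals $[-\alpha,0)$, $[b-\alpha,b)$ and $[p-b-\alpha,p-b)$ are disjoint. So the triples of columns $\{v-b,v,v+b\}$, for $v\in K$, are disjoint. For $v\in K\setminus B$ the triple contains a column of score at most $0$. Therefore $\sum_v G(v)\le p+|L|+|K|-|K\setminus B|$. ∎

**Lemma 4.** *If $L$ and $B$ are both nonempty, then $3\|q\|\le p-1$.*

*Proof.* Define the *drop* $\delta(v)\in[0,q)$ by $\delta(v)\equiv u_{v-b}-u_v\pmod q$. By (5), we have $\delta<\gamma$ on $L$. We claim that $\delta\ge\gamma$ at $v-b$, $v$ and $v+b$ whenever $v\in B$.

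Write $w_0,w_1,w_2,w_3$ for $u_{v-2b},u_{v-b},u_v,u_{v+b}$. Since $G(v)=2$, the table gives
$$\gamma\le w_1<w_2,\qquad w_1p+vq\le t<w_2p+vq. \tag{7}$$
By (4), it follows that $\phi(w_1,v-b)=\phi(w_2,v+b)=0$. The conditions $G(v\pm b)>0$ now say that
$$w_0,w_3<\gamma,\qquad w_3p+(v+b)q\le t<w_0p+(v-b+p)q. \tag{8}$$
So the three drops are
$$\delta(v-b)=q+w_0-w_1,\qquad \delta(v)=q+w_1-w_2,\qquad \delta(v+b)=w_2-w_3. \tag{9}$$
The middle one exceeds $w_1\ge\gamma$. Comparing (7) with (8) gives $p\,\delta(v\pm b)>bq\ge\alpha q>(\gamma-1)p$. This proves the claim.

Call $k_v-k_{v-b}$ the *jump* at a column $v$. By (2), it is congruent to $rbq\equiv\pm q$ modulo $p$, with a sign independent of $v$. Its absolute value is less than $p$, so there are only two possible jumps. Modulo $q$ the jump is $-rp\,\delta(v)$, so equal jumps have equal drops.

Now take $\ell\in L$ and $v\in B$. By the claim, the jumps at $v-b$, $v$ and $v+b$ all differ from the jump at $\ell$. They are therefore equal to one another. Adding them gives
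$$3\|q\|\le|k_{v+b}-k_{v-2b}|\le p-1.\qquad∎$$

**Proof of Theorem 1.** If $\alpha+2b\ge p$, then Lemma 2 gives $2A\le2p-2b\le p+\alpha$. Otherwise Lemma 3 applies. One of $L,B$ is empty by Lemma 4, so (6) gives $2A\le p+\alpha$. ∎

## 4. Consequences

Without Lemma 4, the same proof gives $2A\le p+2\alpha$ for all $p,q,r$. In particular, $A\le(p+1)/2$ if $\alpha=1$.

**The sufficient condition of [8, Corollary 3.4].** Under the hypothesis of Theorem 1, that theorem and Lemma 2 give $3A\le(p+\alpha)+(p-b)\le2p$.

**The value $M(7)=4$ [8, Theorem 3.5].** Suppose $p=7$ and $A\ge5$. Then $\alpha\ne1$, and $\alpha\le b\le2$ by Lemma 2. So $\alpha=2$ and $\|q\|=3$. Theorem 1 gives $A\le9/2$, a contradiction. Möller's bound gives $M(7)\ge4$.

**A further case of Beiter's bound $(p+1)/2$.** Suppose $p\ge5$ and one of $q,r$ is congruent to $(p\pm1)/2$ modulo $p$. Then either $\alpha=1$, or $\alpha=2$ and Theorem 1 applies with that prime named $q$. In both cases $A\le(p+1)/2$. The upper bound recorded for these classes in [4, §1.1] is $\min((p+3)/2,\lfloor2p/3\rfloor)$.

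## 5. Proof of Theorem 2

Suppose $3A\ge2p+1$. Lemma 2 gives $3\alpha\le3b\le p-1$. Hence $3\gamma p\le(p-1)q+3\le pq$, that is, $3\gamma\le q$. Lemma 3 gives
$$3|L|+3|B|\ge p+2. \tag{10}$$
By (6), both $L$ and $B$ are nonempty.

Let $T$ be the set of the $3|B|$ columns $v-b,v,v+b$ with $v\in B$, and let
$$W=L+L-L\subset\mathbb Z .$$
The set $L\subseteq[0,p-\alpha)$ has diameter less than $\alpha$. So $W$ has diameter less than $p$ and lies in $(-\alpha,p)$. In particular, an element of $W$ congruent modulo $p$ to a nonnegative column is equal to it.

### Step 1. $W$ and $T$ are disjoint modulo $p$

By the proof of Lemma 4, the jump takes one of its two values throughout $T$ and the other throughout $L$. Number the elements of $I$ by $0,\dots,p-1$, in increasing or decreasing order, and let $\kappa_v$ be the number of $k_v$. Choose the order so that
$$\kappa_v-\kappa_{v-b}=s>0\ \text{ on }T,\qquad \kappa_v-\kappa_{v-b}=s-p\ \text{ on }L.$$
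Here $s\equiv\pm q\pmod p$. It follows that $\kappa_\ell\in[0,s)$ for $\ell\in L$, and $\kappa_v\in[2s,p-s)$ for $v\in B$. By (2), for a fixed integer $c$ and a fixed sign,
$$\kappa_v\equiv c\pm r(u_vp+vq)\pmod{pq}\quad\text{for all }v. \tag{11}$$

Let $g$ be the common drop on $L$, and $q-h$ the common drop on $T$. For $v\in B$, (9) says that $w_0,w_1,w_2,w_3+q$ is an arithmetic progression with difference $h$. By (7), (8) and $3\gamma\le q$,
$$w_1=\tfrac12(w_0+w_2)<q-\gamma,\qquad w_2=\tfrac12(w_1+w_3+q)\ge2\gamma,\qquad 3h=q+w_3-w_0>2\gamma. \tag{12}$$

Let $z=\ell_1+\ell_2-\ell_3$ with $\ell_i\in L$. Put $\kappa=\kappa_{\ell_1}+\kappa_{\ell_2}-\kappa_{\ell_3}$ and $u=u_{\ell_1}+u_{\ell_2}-u_{\ell_3}$. By (5), each $\ell\in L$ has $0\le u_\ell<\gamma-g$ and $t-gp<u_\ell p+\ell q\le t$. Hence
$$-s<\kappa<2s,\qquad g-\gamma<u<2(\gamma-g),\qquad t-2gp<up+zq<t+gp. \tag{13}$$
Also $\kappa\equiv\kappa_z\pmod p$ by (11). Suppose that $z$ is congruent modulo $p$ to $v$, $v-b$ or $v+b$ for some $v\in B$.

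- **$z\equiv v$.** This is impossible, since $0<\kappa_v-\kappa<p$.

- **$z=v-b+p$.** Here $\kappa_z\in[s,p-2s)$, so $\kappa_z=\kappa$. Then (11) gives $u\equiv w_1\pmod q$, and (12) and (13) force $u=w_1\ge\gamma$. Thus $2g<\gamma$. Since $w_0=u-h$, (8) and (13) give $t<w_0p+zq<t+(g-h)p$. So $h<g$.

- **$z=v+b$.** Here $\kappa_z\in[3s,p)$, so $\kappa_z=\kappa+p$. Thus $\kappa_v=\kappa+p-s=\kappa_{\ell_1-b}+\kappa_{\ell_2}-\kappa_{\ell_3}$. Then (11) gives $u+g\equiv w_2\pmod q$, and (12) and (13) force $u+g=w_2-q<0$. Thus $2g<\gamma$. Since $w_3=u+g+h$, (8) and (13) give $t\ge w_3p+zq>t+(h-g)p$. So $h<g$.

In the last two cases $h<g<\gamma/2$, contrary to (12). This proves Step 1.

### Step 2. Counting

Finite nonempty sets of integers satisfy $|X+Y|\ge|X|+|Y|-1$. So Step 1 gives
$$p-3|B|\ \ge\ |W|\ \ge\ |L+L|+|L|-1\ \ge\ 3|L|-2 .$$
By (10), equality holds throughout, and it also holds in Lemma 3. In particular, $W$ is the complement of $T$ modulo $p$, and $|L+L|=2|L|-1$.

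Write $L=\{\ell_1<\ell_2<\cdots\}$. The chain $2\ell_1<\ell_1+\ell_2<2\ell_2<\cdots$ then exhausts $L+L$, which forces $\ell_{i-1}+\ell_{i+1}=2\ell_i$. So $L$, and hence $W$, is an arithmetic progression.

### Step 3. Equality is impossible

The intervals $[-b,0)$, $[0,b)$ and $[p-2b,p-b)$ are disjoint modulo $p$. Modulo $p$, the set $T$ meets them in $B$, $B+b$ and $B-b+p$ respectively.

Suppose some integer $v\in[-b,0)$ is not in $B$. Then $W$ contains $v+b$, $v-b+p$, and one of $v$ and $v+p$. The common difference of $W$ divides both $p-2b$ and $b$, so it is $1$. Then $W$ contains all of $[0,b)$ or all of $[p-2b,p-b)$, and so meets $T$. This contradicts Step 1. Therefore
$$B=K=[-b,0),\qquad b=\alpha,\qquad W=[b,p-2b).$$
Equality in Lemma 3 now means that every score is positive.

Since $-b\in B$, (8) gives $u_0<\gamma$. If $G(b)=1$, the table and (1) give $u_b\ge\gamma$ and $t<u_0p+bq<2bq$. As $2b<p-\alpha$, the table then gives $G(2b)\le0$, a contradiction. So $b\in L$.

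We have $L\subseteq W$, $2b-\max L\in W$ and $\min W=b$. Hence $L=W=\{b\}$ and $p=3b+1$.

Finally, the $p$ differences $\kappa_v-\kappa_{v-b}$ sum to zero. So $(p-1)s+(s-p)=0$, which gives $s=1$. Then $q\equiv\pm1\pmod p$, so $b=\alpha=1$ and $p=4$, which is absurd. ∎
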